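\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Seq}{\N^{<\N}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\Sig}{\mathbf{\Sigma}^1_2}
\newcommand{\CA}{\mathbf{\Pi}^1_1}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cat}{{}^\frown}

\title[The complexity of hyperfiniteness]{A short classical proof of the
Frisch--Shinko--Vidny\'anszky theorem on the complexity of hyperfiniteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frisch, Shinko and Vidny\'anszky proved that if some hyper-hyperfinite
countable Borel equivalence relation is not hyperfinite, then hyperfiniteness
is $\Sig$-complete. Their proof rests on a theorem of Todor\v{c}evi\'c and
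Vidny\'anszky, which is proved using hyperarithmetic theory and
constructibility. We give a short, self-contained proof that avoids this
theorem and all effective descriptive set theory. It consists of an
application of K\"onig's lemma, a recursion on a well-founded tree, and a
diagonalization against a universal set.
\end{abstract}

\maketitle

\section{Introduction}

A countable Borel equivalence relation (CBER) is \emph{finite} if its classes
are finite. It is \emph{hyperfinite} if it is the union of an increasing
sequence of finite CBERs, and \emph{hyper-hyperfinite} if it is the union of
an increasing sequence of hyperfinite CBERs. Two problems going back to
Dougherty, Jackson and Kechris \cite{DJK} ask whether the last two notions
coincide, and how complex hyperfiniteness is. The main theorem of \cite{FSV}
links them.

\begin{theorem}[Frisch--Shinko--Vidny\'anszky]
Suppose that some hyper-hyperfinite CBER is not hyperfinite. Then for every
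uncountable standard Borel space $Y$, the set $\HF$ of Borel codes of
hyperfinite CBERs on $Y$ is $\Sig$-complete. That is, $\HF$ is $\Sig$, and
every $\Sig$ subset of a standard Borel space is the preimage of $\HF$ under
a Borel map into the set of codes.
\end{theorem}

\subsection*{The previous proof}
In \cite{FSV} the theorem is derived from a hardness criterion for
homomorphisms of Borel structures \cite[Theorem 3.1]{FSV}, through the
characterization of hyperfiniteness by reducibility to $\mathbb{E}_0$. That
criterion is derived from the Arsenin--Kunugui theorem and from a theorem of
Todor\v{c}evi\'c and Vidny\'anszky \cite[Theorem 1.6]{TV}, which supplies the
$\Sig$-hardness. The proof in \cite{TV} combines a diagonal argument with
Kleene's theorem on quantification over $\Delta^1_1$ reals, Spector's theorem
on the hyperjump, Gandy's basis theorem, and the fact that nonempty
$\Pi^1_1(s)$ sets meet $L[s]$. Later work such as \cite{GH,GV} uses the
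criterion as a black box, and I know of no other proof of the theorem.

\subsection*{What is new}
We prove the full theorem, in ZFC, without any of the results just listed.
We use only Borel codes, the tree representation of closed sets, a universal
$\Sig$ set, and textbook facts about Borel sets. The new step is
Lemma~\ref{l:trees}. Together with the short diagonalization in
Section~\ref{s:proof}, it replaces both \cite[Theorem 1.6]{TV} and
\cite[Theorem 3.1]{FSV}. The saving comes from never estimating how hard it
is to compute a witness to hyperfiniteness. The diagonalization needs only
that hyperfiniteness is a $\Sig$ property.

Several ideas are borrowed. The finite relations $F_t$ in
Lemma~\ref{l:relations} are an explicit form of those in \cite{FSV}, and
intersecting over the branches of a tree follows \cite{FSV,TV}. Comparing
trees by monotone maps is classical. Diagonalizing against the $\Sig$
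definition of a combinatorial property appears in
\cite[Proposition 2.1]{He}, following \cite[Proposition 5.2]{TV}, where it
produces a single counterexample. Our last step is modelled on the
recursion-theoretic proof that effectively inseparable r.e.\ sets are
complete; see \cite{Sm}.

\section{Standard facts and the upper bound}

\subsection*{Trees}
Let $\cN=\N^\N$. A \emph{tree} is a nonempty subset of $\Seq$ closed under
initial segments. The trees form a closed subset $\Tr$ of $2^{\Seq}$. We
write $[T]\subseteq\cN$ for the set of infinite branches of $T$, and call $T$
\emph{well-founded} if $[T]=\emptyset$. A \emph{Borel branch selector} for a
family of trees $(T_c)_{c\in\cN}$ is a Borel map $c\mapsto p_c$ with
$p_c\in[T_c]$ for every $c$.

Every closed set $C\subseteq\cN^k\times\cN$ has a \emph{tree representation}:
a continuous map $w\mapsto T_w$ from $\cN^k$ to $\Tr$ such that $[T_w]$ is
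the section $C_w$. Indeed, take
\[
T_w=\{\emptyset\}\cup
\{p\res n : n\in\N,\ (w',p)\in C,\ w'\res n=w\res n\}.
\]
A $\Sig$ set $A\subseteq\cN^k$ has the form
$\{z:\exists y\,\forall p\ (z,y,p)\notin C\}$ with $C$ closed. Hence there is
a continuous family of trees $(U_{z,y})$ with
\begin{equation}\label{e:normal}
z\in A\iff U_{z,y}\text{ is well-founded for some }y\in\cN.
\end{equation}

\subsection*{Codes}
We use two properties of the usual coding of the Borel subsets of $Y^2$; see
\cite[35.B]{K} and \cite[3H]{M}. Write $\BC$ for the set of codes and
$\langle d\rangle$ for the set coded by $d$.
\begin{enumerate}
\item[(C1)] The set $\BC$ is $\CA$. So are the relations
``$d\in\BC$ and $a\in\langle d\rangle$'' and
``$d\in\BC$ and $a\notin\langle d\rangle$''.
\item[(C2)] If $Z$ is standard Borel and $R\subseteq Z\times Y^2$ is Borel,
then some Borel map sends each $z\in Z$ to a code for $R_z$.
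\end{enumerate}

\subsection*{The upper bound}
We have $d\in\HF$ if and only if there is a sequence $(d_n)$ such that
\begin{itemize}
\item $d$ and all the $d_n$ belong to $\BC$;
\item the sets $\langle d_n\rangle$ form an increasing sequence of
equivalence relations with union $\langle d\rangle$;
\item for each $n$ and each injective sequence $(y_i)\in Y^\N$, there is $i$
with $(y_0,y_i)\notin\langle d_n\rangle$.
\end{itemize}
These conditions are built from Borel relations and those in (C1) by
countable conjunctions, countable disjunctions and universal quantifiers. So
they are $\CA$, and $\HF$ is $\Sig$.

\section{From trees to equivalence relations}

Given equivalence relations $(Q_c)_{c\in\cN}$ on $X$, let $\bigsqcup_c Q_c$
be the equivalence relation on $\cN\times X$ that relates $(c,x)$ to
$(c',x')$ when $c=c'$ and $x\mathrel{Q_c}x'$.

\begin{lemma}\label{l:relations}
Let $E$ be a hyper-hyperfinite CBER on $X$. There are equivalence relations
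$E^T\subseteq E$, for $T\in\Tr$, such that
$\{(T,x,x'):x\mathrel{E^T}x'\}$ is Borel and:
\begin{enumerate}
\item[(a)] if a Borel family of trees $(T_c)_{c\in\cN}$ has a Borel branch
selector, then $\bigsqcup_c E^{T_c}$ is hyperfinite;
\item[(b)] if $T$ is well-founded, then $E^T=E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E=\bigcup_n E_n$ and $E_n=\bigcup_k E_{n,k}$, where the unions are
increasing and each $E_{n,k}$ is a finite CBER. Fix a Borel linear order on
$X$. For $t\in\Seq$ define $r_t\colon X\to X$ by
\[
r_\emptyset(x)=x,\qquad r_{t\cat k}(x)=\min\,[r_t(x)]_{E_{|t|,k}}.
\]
By induction, $r_t$ is finite-to-one, is Borel (by the Lusin--Novikov theorem
\cite[18.10]{K}), and satisfies $r_t(x)\mathrel{E_{|t|}}x$. So
\[
F_t=\{(x,x'):r_t(x)=r_t(x')\}
\]
is a finite CBER, and $F_t\subseteq F_{t\cat k}$. If
$x\mathrel{E_{|t|}}x'$, then $r_t(x)\mathrel{E_{|t|}}r_t(x')$. Therefore
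\begin{equation}\label{e:cofinite}
x\mathrel{E_{|t|}}x'\ \Longrightarrow\
x\mathrel{F_{t\cat k}}x'\text{ for all but finitely many }k.
\end{equation}
Define the equivalence relation
\[
E^T=E\cap\bigcap_{p\in[T]}\ \bigcup_n F_{p\res n}.
\]
Then (b) is immediate. For (a), let $c\mapsto p_c$ be a Borel branch
selector. The relations $\bigsqcup_c(E^{T_c}\cap F_{p_c\res n})$ have finite
classes, increase with $n$, and have union $\bigsqcup_c E^{T_c}$. So it only
remains to show that $x\mathrel{E^T}x'$ is a Borel condition on $(T,x,x')$.

Let $x\mathrel{E}x'$. The set $K=\{t\in T:(x,x')\notin F_t\}$ is closed under
initial segments, and $x\mathrel{E^T}x'$ if and only if $K$ has no infinite
branch. By \eqref{e:cofinite}, $K$ is finitely branching from some level on.
By K\"onig's lemma, $K$ therefore has no infinite branch if and only if
\[
\exists m\ \forall t\in\N^m\
(\text{only finitely many elements of $K$ extend $t$}).
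\]
This condition is Borel in $(T,x,x')$.
\end{proof}

\section{From $\Sig$ sets to trees}

\begin{lemma}\label{l:trees}
Let $A,B\subseteq\cN^2$ be $\Sig$. There is a continuous family of trees
$(T_{z,c})_{z\in\cN^2,\,c\in\cN}$ such that:
\begin{enumerate}
\item[(a)] if $z\in A\setminus B$, then $(T_{z,c})_{c\in\cN}$ has a Borel
branch selector;
\item[(b)] if $z\in B\setminus A$, then $T_{z,c}$ is well-founded for some
$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{e:normal}, choose continuous families of trees with
\[
z\in A\iff\exists y\ (U_{z,y}\text{ is well-founded}),\qquad
z\in B\iff\exists c\ (V_{z,c}\text{ is well-founded}).
\]
Call $f\colon\Seq\to\Seq$ a \emph{monotone map from $U$ to $V$} if
$f(u)\in V$ for all $u\in U$, and $f(u)\subsetneq f(u')$ whenever
$u\subsetneq u'\in U$. The space of all pairs $(y,f)$ with $y\in\cN$ and
$f\colon\Seq\to\Seq$ is a product of countably many countably infinite
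discrete spaces, and we identify it with $\cN$. The set
\[
\{(z,c,(y,f)): f\text{ is a monotone map from }U_{z,y}\text{ to }V_{z,c}\}
\]
is closed, because for fixed $u,u'$ each of the two requirements is clopen.
Let $(T_{z,c})$ be its tree representation. Thus
\[
[T_{z,c}]=\{(y,f): f\text{ is a monotone map from }U_{z,y}
\text{ to }V_{z,c}\}.
\]

(b) Let $z\in B\setminus A$, and choose $c$ with $V_{z,c}$ well-founded.
Every $U_{z,y}$ has an infinite branch, whose image under a monotone map
would determine an infinite branch of $V_{z,c}$. So $[T_{z,c}]=\emptyset$.

(a) Let $z\in A\setminus B$. Fix $y$ such that $U=U_{z,y}$ is well-founded,
and note that every $V_{z,c}$ has an infinite branch. We choose monotone maps
$f_c$ from $U$ to $V_{z,c}$ in a Borel way.

Define sets $D(u,v)\subseteq\cN$, for $u\in U$ and $v\in\Seq$, by recursion
on the well-founded tree $U$, from the leaves to the root:
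\[
D(u,v)=\{c:v\in V_{z,c}\}\ \cap
\bigcap_{i\,:\,u\cat i\in U}\ \bigcup_{j\in\N}D(u\cat i,v\cat j).
\]
By induction on $U$, each $D(u,v)$ is Borel. By the same induction,
$c\in D(u,v)$ whenever $v$ lies on an infinite branch of $V_{z,c}$: take $j$
to be the next entry of that branch. In particular
$D(\emptyset,\emptyset)=\cN$.

Now define $f_c$ on $U$ by recursion on length, maintaining
$c\in D(u,f_c(u))$. Put $f_c(\emptyset)=\emptyset$, and for $u\cat i\in U$
put
\[
f_c(u\cat i)=f_c(u)\cat j,\quad\text{where $j$ is least with }
c\in D(u\cat i,f_c(u)\cat j).
\]
Such a $j$ exists because $c\in D(u,f_c(u))$. For $u\notin U$ put
$f_c(u)=\emptyset$. Then $f_c$ is a monotone map from $U$ to $V_{z,c}$, and
each map $c\mapsto f_c(u)$ is Borel. So $c\mapsto(y,f_c)$ is a Borel branch
selector.
\end{proof}

\section{Proof of the theorem}\label{s:proof}

Let $E$ be a hyper-hyperfinite, non-hyperfinite CBER on $X$. Identify $Y$
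with $\cN\times X$ by a Borel isomorphism. We have seen that $\HF$ is $\Sig$.
Every standard Borel space is isomorphic to a Borel subset of $\cN$, so it
suffices to reduce a given $\Sig$ set $S\subseteq\cN$ to $\HF$.

Let $G\subseteq\cN\times\cN^2$ be a $\Sig$ set whose sections $G_e$ are
exactly the $\Sig$ subsets of $\cN^2$ \cite[37.7]{K}. Apply
Lemma~\ref{l:trees} to the $\Sig$ sets
\[
A=\{(e,s):s\in S\},\qquad B=\{(e,s):(e,s)\in G_e\}.
\]
Using Lemma~\ref{l:relations}, put
\[
R_z=\bigsqcup_c E^{T_{z,c}},\qquad
H=\{z\in\cN^2:R_z\text{ is hyperfinite}\}.
\]
The $R_z$ are CBERs on $Y$ and are the sections of a single Borel set. By
(C2), some Borel map $g$ sends each $z$ to a code for $R_z$. Hence
$H=g^{-1}(\HF)$ is $\Sig$.

If $z\in A\setminus B$, then $R_z$ is hyperfinite, by part (a) of the two
lemmas. If $z\in B\setminus A$, then by part (b) of the two lemmas the
restriction of $R_z$ to some $\{c\}\times X$ is a copy of $E$, so $R_z$ is
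not hyperfinite. Thus
\begin{equation}\label{e:separate}
A\setminus B\subseteq H\qquad\text{and}\qquad
(B\setminus A)\cap H=\emptyset.
\end{equation}

Fix $e$ with $H=G_e$. Let $s\in\cN$ and $z=(e,s)$. By the definition of $B$,
we have $z\in B\iff z\in H$. So \eqref{e:separate} rules out both
$z\in A\setminus B$ and $z\in B\setminus A$. Therefore
\[
s\in S\iff z\in A\iff z\in B\iff z\in H\iff g(e,s)\in\HF,
\]
and $s\mapsto g(e,s)$ is the required Borel reduction. \qed

\section{A remark on the scope of the argument}

This section is not needed for the theorem. Section~\ref{s:proof} used only
that $H$ is $\Sig$ and satisfies \eqref{e:separate}. So it proves the
$\Sig$-hardness of \emph{any $\Sig$ property of Borel families of trees that
holds when there is a Borel branch selector and fails when some tree is
well-founded}.

Applied to the property of having a Borel branch selector, this gives the
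theorem of Adams and Kechris \cite{AK} that having a full Borel
uniformization is $\Sig$-hard for closed subsets of $\cN^2$.

It also gives the general criterion \cite[Theorem 3.1]{FSV}. There one has a
Borel structure $\mathcal G$ on $X$ with no Borel homomorphism to a Borel
structure $\mathcal H$, a non-$\sigma$-compact Polish space $P$, a Borel set
$W\subseteq P\times X$, and a Borel map $\phi$ on $W$. Each set
$\{p:x\notin W_p\}$ is $\sigma$-compact, and each $\phi(p,\cdot)$ is a
homomorphism from $\mathcal G\res W_p$ to $\mathcal H$. By Hurewicz's theorem
\cite[7.10]{K}, regard $\cN$ as a closed subset of $P$, and put
$X^T=X\cap\bigcap_{p\in[T]}W_p$. The relation $x\notin X^T$ is the projection
of a Borel set with $\sigma$-compact sections, so it is Borel
\cite[35.46]{K}. Now consider the disjoint union
$\bigsqcup_c\mathcal G\res X^{T_c}$. A Borel branch selector gives the Borel
homomorphism $(c,x)\mapsto\phi(p_c,x)$ to $\mathcal H$, while a well-founded
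$T_c$ gives a copy of $\mathcal G$. Admitting a Borel homomorphism to
$\mathcal H$ is a $\Sig$ property, so it is $\Sig$-hard for such unions.

\end{document}
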